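\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\WS}{\textnormal{\textsc{Weight Set}}}
\newcommand{\WD}{\textnormal{\textsc{Weight Distribution}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

\title{Recognizing the weight sets of linear codes is NEXP-complete}
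\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A question going back to MacWilliams asks which sets of positive integers occur as the set of non-zero Hamming weights of a linear code. We show that, over every finite field, this problem is NEXP-complete, and that so is the corresponding problem for weight distributions. It follows, with no unproved hypothesis, that neither weight sets nor weight distributions have a characterization that can be verified in polynomial time. For distributions this remains true when the number of weights is at most an absolute constant. Both problems are NP-hard when the integers are written in unary. Finally, we show that it is undecidable whether a table of weights, given as functions of a power of $q$, is realized by a $q$-ary linear code.
\end{abstract}

\section{Introduction}

In 1963 MacWilliams \cite{mac} proved that the weight distribution of a linear code determines that of its dual, and deduced conditions that the weights of any linear code must satisfy. Behind these conditions lies an existence question, recalled by Alderson and Neri in \cite{AN}. For which finite sets $S$ is there a linear code whose non-zero weights are exactly the elements of $S$? The same can be asked with the number of words of each weight prescribed.

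Much is known in special cases. Delsarte \cite{del} related the number of weights to the other parameters of a code. Codes with one weight are classified \cite{bon}, and codes with two weights have an extensive theory \cite{CK}. At the other extreme, Shi, Zhu, Sol\'e and Cohen \cite{shi} conjectured that a $q$-ary code of dimension $k$ can have $\frac{q^k-1}{q-1}$ non-zero weights. This was proved in \cite{AN}, and shorter examples were found in \cite{CT,ald,LLL}.

In this work we determine the complexity of the general question. The following hold over every finite field $\F_q$.
\begin{enumerate}
\item Recognizing weight sets is $\NEXP$-complete, that is, complete for nondeterministic exponential time, and so is recognizing weight distributions (Theorem \ref{thm:main}). Since $\NP\neq\NEXP$, there is no polynomial-time criterion, nor any system of short certificates for existence or for non-existence. Both problems remain $\NP$-hard in unary notation, where the codes have polynomial length.
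\item There is an absolute constant $s_0$ such that recognizing the distributions with at most $s_0$ weights is already not in $\NP$ (Theorem \ref{thm:few}).
\item No algorithm decides whether there is an infinite family of codes with a prescribed table of weights (Theorem \ref{thm:und}).
\end{enumerate}

The familiar hardness results of coding theory \cite{BMT,var} take a code as input and ask about its weights. Here the weights are given and the code is unknown, and we know of no earlier hardness result in this direction. The closest analogue concerns graphs: deciding whether there is a graph with prescribed homomorphism counts is $\NEXP$-hard \cite{GGHS}. The particular difficulty with a weight set is that it contains no counts, and does not say which word has which weight. In fact every finite set becomes a weight set after scaling. We use a congruence to force structure on every code with a given, carefully chosen, weight set.

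In Section 2 we set up the notation. In Section 3 we show that a weight set can encode several colourings of a vector space, each constant on the cosets of a subspace. In Section 4 we encode tilings by five such colourings, and obtain the main theorem. Section 5 treats codes with few weights; the undecidability result there combines Section 3 with a theorem of K\"uhne and Yashfe \cite{KY}. Section 6 lists some open questions.

\section{Preliminaries}

\subsection{Linear codes}

Throughout, $q$ is a fixed power of a prime $p$, and $\alpha$ is a primitive element of $\F_q$. Vector spaces are finite-dimensional over $\F_q$, and $\N=\{0,1,\ldots\}$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

A \emph{code} is a subspace $\C$ of some $\F_q^n$. The \emph{weight} $w(x)$ of a word $x$ is the size of its support $\supp(x)$. The \emph{weight set} of $\C$ is $w(\C)=\{w(x)\mid 0\neq x\in\C\}$. Its \emph{weight distribution} is the function $A(i)=|\{x\in\C\mid w(x)=i\}|$.

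\begin{definition}
A \emph{weight function} on a vector space $V$ is a map $v\mapsto w(Gv)$, where $G:V\to\F_q^n$ is linear.
\end{definition}

By concatenation, a sum of weight functions is a weight function. A weight function is subadditive and invariant under non-zero scalars. Its zeros form a subspace, on whose cosets it is constant. We also need three standard facts.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item For $x,u\in\F_q^n$,
\[
\sum_{\lambda\in\F_q^*}\bigl(w(x)+w(u)-w(x+\lambda u)\bigr)=q\,|\supp(x)\cap\supp(u)|.
\]
In particular, $q$ divides $w(u)+\sum_{\lambda\in\F_q}w(x+\lambda u)$.
\item A weight function with maximum $D$ can be realized with $(q-1)n\le qD$.
\item Let $K\le V$ have codimension $d\ge1$, and let $a\in\N$. Then $v\mapsto a[v\notin K]$ is a weight function if and only if $q^{d-1}$ divides $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 is checked one coordinate at a time. For part 2, delete the coordinates that vanish identically; the average weight is then $n(q-1)/q$. In part 3, the simplex code on $V/K$ gives sufficiency. For necessity, delete the zero coordinates and sum over the projective points of $V/K$. This gives $a\frac{q^d-1}{q-1}=nq^{d-1}$.
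\end{proof}

\begin{remark}\label{rem:scale}
The set $\{1,3\}$ is not a weight set. If $w(u)=1$ and $w(x)=3$, the triangle inequality would force $w(x+\lambda u)=3$ for all $\lambda$, contrary to part 1. On the other hand, let $S=\{a_1<\dots<a_s\}$ be any set of positive integers, let $a_0=0$, and let $V_0<\dots<V_s$ be a complete flag in $\F_q^s$. The weight function $\sum_i q^{s-1}(a_i-a_{i-1})[v\notin V_{i-1}]$ shows that $q^{s-1}S$ is a weight set. Any obstruction must therefore involve divisibility.
\end{remark}

\subsection{Split weights and colourings}

\begin{definition}
A map $c=(c_1,\ldots,c_m):V\to\N^m$ is a \emph{colouring} if, for each $j$, the zeros of $c_j$ form a subspace and $c_j$ is constant on its cosets. It is a \emph{split weight} if each $c_j$ is a weight function. The \emph{census} of $c$ is the function $t\mapsto|c^{-1}(t)|$.
\end{definition}

A colouring need not be invariant under scalars. By an \emph{$m$-census} we mean any finitely supported function $\mu:\N^m\to\N$ with $\mu(0)=1$. As an input, it is given by the list of pairs $(t,\mu(t))$ with $t\in\supp\mu$.

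\subsection{The existence problems}

The problem \WS\ asks whether a given finite set of positive integers is the weight set of a code over $\F_q$. The problem \WD\ asks whether a given $1$-census is the weight distribution of such a code. Integers are written in binary unless we say otherwise. Hardness refers to polynomial-time many-one reductions.

\begin{proposition}\label{prop:member}
Both problems are in $\NEXP$. In unary notation, \WD\ is in $\NP$.
\end{proposition}

\begin{proof}
If $w(\C)=S$, then $|S|$ words, one of each weight, span a subcode with the same weight set. A code with distribution $A$ has $\sum_iA(i)$ words. By part 2 of Proposition \ref{prop:basic}, in both cases the length may be taken to be at most twice the largest weight. It suffices to guess a generator matrix and list the words.
\end{proof}

\section{A construction of codes from colourings}\label{sec:codes}

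We first encode a split weight in the weights of a single code. Let $m,\Delta\ge1$, and let $T\subset\N^m$ be a finite set containing $0$. Put
\[
B=2+2\max_{t\in T}\sum_{j=1}^m t_j,\qquad h(t)=\sum_{j=1}^mB^{j-1}t_j,\qquad g_0(t)=Bh(t),\qquad g_j(t)=t_j\quad(1\le j\le m).
\]
Then $h$ is injective on $T$, $h(t)<B^m$, and $\sum_{j=0}^m g_j(t)<B^{m+1}$. Let
\[
D=q\Delta B^{2m+1},\qquad n_j=4^{j+1}D+1\quad(0\le j\le m).
\]
For $I\subseteq\{0,\ldots,m\}$ and $t\in T$ define
\[
\varepsilon(I,t)=B^{m+1}h(t)+\sum_{j\notin I}g_j(t),\qquad
W(I,t)=\sum_{j\in I}n_j+q\Delta\,\varepsilon(I,t).
\]
Observe that $0\le q\Delta\,\varepsilon(I,t)<D$, and that
\begin{equation}\label{eq:affine}
W(I,t)=q\Delta\,a(I,t)+|I|,
\end{equation}
where $a(I,t)\in\N$ does not depend on $\Delta$. If $i$ is the largest element of the symmetric difference of $I$ and $I'$, then
\begin{equation}\label{eq:gap}
|W(I,t)-W(I',t')|>n_i-\sum_{j<i}n_j-D\ge 4^iD+1.
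\end{equation}
Hence $W(I,t)$ determines $I$. It then determines $h(t)$, and so $t$.

The blocks in the next proof are generalized repetition codes extended by an all-one word, two devices used in \cite{AN}.

\begin{lemma}\label{lem:build}
Let $\omega$ be a split weight on $V$ with image $\Delta T$, vanishing only at $0$. Then there is a code of dimension $\dim V+m+1$ whose weights are the numbers $W(I,t)$, with $W(I,t)$ occurring exactly $(q-1)^{|I|}|\omega^{-1}(\Delta t)|$ times.
\end{lemma}

\begin{proof}
Write $\omega(v)=\Delta t$. Each $\Delta g_j(t)$ is a weight function of $v$. Realize it by $G_j:V\to\F_q^{l_j}$ with $(q-1)l_j<D<n_j$, using part 2 of Proposition \ref{prop:basic}. To $(v,\lambda_0,\ldots,\lambda_m)\in V\oplus\F_q^{m+1}$ associate the following word. For $0\le j\le m$, its $j$-th block consists of
\[
(\alpha G_jv\mid\alpha^2G_jv\mid\cdots\mid\alpha^{q-1}G_jv\mid0,\ldots,0)+\lambda_j(1,\ldots,1)\in\F_q^{n_j},
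\]
followed by one further copy of $G_jv$. A final block realizes the weight function $q\Delta B^{m+1}h(t)$.

If $\lambda_j=0$, the $j$-th block has weight $q\Delta g_j(t)$. If $\lambda_j\ne0$, each non-zero entry of $G_jv$ produces exactly one zero among the first $n_j$ entries, so the block has weight $n_j$. The word therefore has weight $W(I,t)$, where $I=\{j\mid\lambda_j\ne0\}$. This is zero only for the zero vector, and the result follows.
\end{proof}

The converse is the key step. It assumes nothing about the code except its weight set.

\begin{lemma}\label{lem:split}
Let $\C$ be a code with $w(\C)\cup\{0\}=\{W(I,t)\mid I\subseteq\{0,\ldots,m\},\ t\in T\}$. The words whose weight has the form $W(\emptyset,t)$ form a subcode $V$ of codimension $m+1$. The map sending a word of weight $W(\emptyset,t)$ to $(q-1)\Delta t$ is a split weight on $V$.
\end{lemma}

\begin{proof}
For a word $x$ of weight $W(I,t)$, write $I(x)=I$. By (\ref{eq:affine}), $w(x)\equiv|I(x)|\pmod q$. By (\ref{eq:gap}), adding a word of weight less than $D$ does not change $I(x)$, and adding a word of weight $n_j$ does not change $I(x)\cap\{j+1,\ldots,m\}$.

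Choose words $u_j$ of weight $W(\{j\},0)=n_j$, and put $o_j(x)=|\supp(x)\cap\supp(u_j)|$. Each $o_j$ is a weight function on $\C$. Let
\[
\C_j=\{x\in\C\mid I(x)\subseteq\{j,\ldots,m\}\},
\]
so that $\C_0=\C$ and $\C_{m+1}=V$. Suppose that $\C_j$ is a subspace, where $j\le m$. We show that $\C_{j+1}$ is a hyperplane of it.

For $x\in\C_j$, the $q$ words $x+\lambda u_j$ lie in $\C_j$, and their sets $I$ agree except possibly at $j$. Suppose that $b$ of these sets contain $j$. Part 1 of Proposition \ref{prop:basic} gives $1+b\equiv0\pmod q$, so $b=q-1$. Thus exactly one of the $q$ words lies in $\C_{j+1}$. In particular,
\begin{equation}\label{eq:add}
I(x+\lambda u_j)=I(x)\cup\{j\}\qquad\text{for }x\in\C_{j+1},\ \lambda\neq0.
\end{equation}
For such $x$ and $\lambda$ we have $w(x)+n_j-w(x+\lambda u_j)<D$. Hence $o_j(x)<D$, again by part 1 of Proposition \ref{prop:basic}. Every word of $\C_j\setminus\C_{j+1}$ has the form $x+\lambda u_j$ as in (\ref{eq:add}), so on it $o_j$ is at least $n_j-o_j(x)>3D$. Since $o_j$ is subadditive, $\C_{j+1}$ is closed under addition. It is clearly closed under scalars, so it is a hyperplane of $\C_j$. This proves the first assertion.

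Now let $1\le j\le m$. Since $u_j\in\C_1$, (\ref{eq:add}) gives $w(u_j+u_0)\ge n_j+n_0$. Hence $u_0$ and $u_j$ have disjoint supports. For $v\in V$ and $\lambda\ne0$ it follows that
\[
w(v)+w(v+u_0+\lambda u_j)=w(v+u_0)+w(v+\lambda u_j).
\]
As $w(v)<D$, this reads
\[
\varepsilon(\emptyset,t)+\varepsilon(\{0,j\},t')=\varepsilon(\{0\},t'')+\varepsilon(\{j\},t''')
\]
for some $t,t',t'',t'''\in T$. Modulo $B^{m+1}$, the two sides have least residues $Bh(t)+\delta$ and $Bh(t''')+\delta'$, with $0\le\delta,\delta'<B$. So $t'''=t$.

Thus, if $w(v)=W(\emptyset,t)$, then for every $\lambda\neq0$
\[
w(v)+n_j-w(v+\lambda u_j)=W(\emptyset,t)+n_j-W(\{j\},t)=q\Delta t_j.
\]
Summing over $\lambda$ gives $o_j(v)=(q-1)\Delta t_j$. The required split weight is $(o_1,\ldots,o_m)$.
\end{proof}

We now pass to arbitrary colourings. As in \cite{ald}, a sum of simplex codes is used to prescribe the weights of individual words.

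\begin{theorem}\label{thm:transfer}
Fix $m$. There is a polynomial-time algorithm that turns an $m$-census $\mu$ into a $1$-census $A$ with the following properties.
\begin{enumerate}
\item $A$ is the weight distribution of a code if and only if $\mu$ is the census of a colouring.
\item If some code has weight set $\supp A\setminus\{0\}$, then some colouring has image $\supp\mu$.
\item $|\supp A|\le2^{m+3}|\supp\mu|$, and all integers occurring in $A$ are polynomially bounded in the largest integer occurring in $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $t$ ranging over $\supp\mu$, put
\[
M=\sum_t\mu(t),\qquad \kappa_j=\sum_{t:\,t_j=0}\mu(t),\qquad\Gamma_j=\sum_t t_j\mu(t),\qquad\Lambda=1+M\max_{t,j}t_j.
\]
Then $\kappa_j\ge1$, $\kappa_jt_j<\Lambda$ and $\Gamma_j<\Lambda$. Define $t^-,t^+\in\N^{m+1}$ by $t^-_{m+1}=0$, $t^+_{m+1}=1$, and
\[
t^-_j=M(\Lambda+\Gamma_j)[t_j\ne0],\qquad t^+_j=M\bigl(\Gamma_j+\Lambda[t_j\ne0]-\kappa_jt_j\bigr)\qquad(j\le m).
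\]
Note that $t_j^+$ determines $t_j$. Let $\hat\mu$ be the $(m+1)$-census to which each $t$ contributes $\mu(t)$ at $t^-$ and $(q-1)\mu(t)$ at $t^+$. Define $W$ from $T=\supp\hat\mu$ and $\Delta=1$. Let $A$ take the value $(q-1)^{|I|}\hat\mu(s)$ at $W(I,s)$, for $s\in T$, and vanish elsewhere. Part 3 and the running time are clear.

Suppose that $\mu$ is the census of a colouring $c$ of $V$, and let $K_j$ be the zero set of $c_j$. Then $M=|V|$ and $\kappa_j=|K_j|$. On $V\oplus\F_q$ define $\omega_{m+1}(v,\lambda)=[\lambda\ne0]$ and
\[
\omega_j(v,\lambda)=M\Bigl(\Lambda[v\notin K_j]+\sum_{x\in V}c_j(x)[v-\lambda x\notin K_j]\Bigr)\qquad(j\le m).
\]
These are weight functions by part 3 of Proposition \ref{prop:basic}. We have $\omega(v,0)=c(v)^-$, and $\omega(\lambda v,\lambda)=c(v)^+$ for $\lambda\ne0$. So $\omega$ has census $\hat\mu$, and Lemma \ref{lem:build} gives a code with distribution $A$.

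Conversely, let $\C$ have weight set $\supp A\setminus\{0\}$. Lemma \ref{lem:split} gives a space $\hat V$ and a map $\omega$ from $\hat V$ onto $T$ such that $(q-1)\omega$ is a split weight. If $\C$ has distribution $A$, then $\omega$ has census $\hat\mu$. Since $q\nmid q-1$, part 3 of Proposition \ref{prop:basic} shows that the zero set $V$ of $\omega_{m+1}$ is a hyperplane.

Choose $u\in\hat V$ with $\omega(u)=0^+$, and define $c$ on $V$ by $\omega(u+v)=c(v)^+$. Every vector outside $V$ is a multiple of exactly one vector $u+v$. Hence $c$ has image $\supp\mu$, and it has census $\mu$ if $\C$ has distribution $A$.

It remains to see that $c$ is a colouring. Let $v\in V$. If $\omega_j(v)=0$, then $c_j(x+v)=c_j(x)$ for all $x\in V$, and in particular $c_j(v)=c_j(0)=0$. If $c_j(v)=0$, then
\[
\omega_j(v)\le\omega_j(u+v)+\omega_j(u)=2M\Gamma_j<M(\Lambda+\Gamma_j).
\]
As $\omega(v)$ has the form $t^-$, this forces $\omega_j(v)=0$. So $c_j$ and $\omega_j$ have the same zeros in $V$, and $c_j$ is constant on the cosets of this subspace.
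\end{proof}

\section{A construction of colourings from tilings}

\begin{definition}
A \emph{tile system} consists of a finite set $\Theta$, relations $H_1,H_2\subseteq\Theta^2$, and an element $\vartheta_0\in\Theta$. An \emph{$N$-tiling} is a map $\tau:(\Z/N\Z)^2\to\Theta$ such that $\tau(0,0)=\vartheta_0$ and, for all $i,j$,
\[
(\tau(i,j),\tau(i+1,j))\in H_1,\qquad(\tau(i,j),\tau(i,j+1))\in H_2.
\]
\end{definition}

The data for our construction are a tile system, a matrix $P\in GL_d(\F_q)$, a vector $z\in\F_q^d$, and the length $N\ge2$ of the orbit of $z$ under $P$. The idea is to give individual names to a few vectors only. Linearity then forces the presence of the whole torus, which may be exponentially large.

Let $X_0=(\F_q^d)^4$, with the automorphisms $\sigma_1=(P,1,P,1)$ and $\sigma_2=(1,P,1,P)$. The \emph{grid points} are the $N^2$ distinct vectors
\[
x_{ij}=(P^iz,P^jz,P^iz,P^jz),\qquad i,j\in\Z/N\Z.
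\]

Choose an $\F_p$-basis $\mathcal B$ of $X_0$ whose members each have just one non-zero component out of four. We form a set $E\subset X_0$ of \emph{named} vectors, starting with $\mathcal B\cup\{0\}$. Consider the vectors $\sigma_1b$ and $\sigma_2b$ for $b\in\mathcal B$, and the four vectors $(z,0,0,0),\ldots,(0,0,0,z)$. Write each as a sum of members of $\mathcal B$, each used fewer than $p$ times, and put all the partial sums in $E$. Finally add $(z,z,0,0)$ and $(0,0,z,z)$.

The set $E$ has size polynomial in $d$. It can be ordered, beginning with $\mathcal B\cup\{0\}$, so that each later member is a sum of two earlier ones. Moreover $x_{00}\in E+E$.

We next add room for spare tiles, which will make the census independent of the tiling. Let $L=(4|\Theta|+1)N^2$, and let
\[
X=X_0\oplus Z_0\oplus Z_1\oplus Z_1'\oplus Z_2\oplus Z_2',
\]
where the last five summands are copies of the smallest space with more than $L|\Theta|$ vectors. Extend $\sigma_i$ to an isomorphism $X_0\oplus Z_i\to X_0\oplus Z_i'$ taking $Z_i$ to $Z_i'$. Let $R_i\le X\oplus X$ be its graph.

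Suppose that an $N$-tiling $\tau$ is given. We place tiles on vectors of $X$ in three steps.
\begin{enumerate}
\item Place $\tau(i,j)$ on $x_{ij}$.
\item For $i=1,2$ and each $(\vartheta,\vartheta')\in H_i$, take unused non-zero vectors $x\in Z_i$, placing $\vartheta$ on $x$ and $\vartheta'$ on $\sigma_ix$, until exactly $N^2$ pairs of $R_i$ carry $(\vartheta,\vartheta')$.
\item Each tile has now been used at most $L$ times. Place tiles on non-zero vectors of $Z_0$ until each has been used exactly $L$ times.
\end{enumerate}
Let $\Omega$ be the set of vectors that carry a tile.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item If $(x,y)\in R_i$, then $x\in\Omega$ if and only if $y\in\Omega$, and in that case their tiles form a pair of $H_i$. Within $\Omega\times\Omega$, the diagonal, $R_1$ and $R_2$ are pairwise disjoint.
\item No element of $\Omega$ is named, and no difference of two distinct elements of $\Omega$ is named.
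\item The only element of $\Omega$ in $(E+E)\cup(E-E)$ is $x_{00}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the construction, since $N\ge2$. For the other parts only grid points need be considered, because $E\subset X_0$. A grid point, or a difference of two distinct ones, is a non-zero vector $(a,b,a,b)$. In a named vector the first two or the last two components vanish. This gives part 2.

All four components of a grid point are non-zero. The only sums or differences of two named vectors with this property are $x_{00}$ and $\pm(z,z,-z,-z)$. The latter have the form $(a,b,a,b)$ only if $p=2$, when they equal $x_{00}$.
\end{proof}

Our colours are the elements of the disjoint union $\Sigma=E\cup\Theta\cup\{*\}$, numbered from $0$ so that the zero vector is the colour $0$. For $x\in X$, put $\nu(x)=x$ if $x\in E$, and $\nu(x)=*$ otherwise. Let $\gamma(x)$ be the tile on $x$ if $x\in\Omega$, and $\nu(x)$ otherwise. Let $\rho_i$ be $0$ on $R_i$ and $*$ elsewhere. Then
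\[
c^\tau(x,y)=\bigl(\gamma(x),\ \gamma(y),\ \nu(x-y),\ \rho_1(x,y),\ \rho_2(x,y)\bigr)
\]
is a colouring of $X\oplus X$, vanishing only at $0$.

\begin{lemma}\label{lem:count}
From the data alone one can compute, in polynomial time, a function $\mu:\Sigma^5\to\Z$ that equals the census of $c^\tau$ for every $N$-tiling $\tau$. Its values are polynomially bounded in $q^d|\Theta|$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:geom} to count the pairs $(x,y)$ with a given value $t=(t_1,\ldots,t_5)$.

First fix $t_1,t_2\in\Theta$. There are $L^2$ pairs with these two colours. Among them, $(t_3,t_4,t_5)$ equals $(0,*,*)$ for $L[t_1=t_2]$ pairs, $(*,0,*)$ for $N^2[(t_1,t_2)\in H_1]$ pairs, and $(*,*,0)$ for $N^2[(t_1,t_2)\in H_2]$ pairs. It equals $(*,*,*)$ for the rest.

Next fix $t_1\in\Theta$, and let $t_2\notin\Theta$. Then $t_4=t_5=*$ and $t_3\ne0$. Arrange the counts in a matrix, with rows indexed by $t_2\in E\cup\{*\}$ and columns by $t_3\in(E\setminus\{0\})\cup\{*\}$. For named $e$ and $f$, the entry at $(e,f)$ is $[t_1=\vartheta_0\text{ and }e+f=x_{00}]$. Every row and every column with a named index has sum $L$. The sum of all entries is $L(|X|-L|\Theta|)$. These facts determine the matrix. The case $t_1\notin\Theta$, $t_2\in\Theta$ is the same, with $e-f$ in place of $e+f$.

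Finally, replacing every tile by $*$ turns $c^\tau$ into the map
\[
(\nu(x),\nu(y),\nu(x-y),\rho_1,\rho_2),
\]
which does not involve $\tau$. To find its census, use
\[
[\nu(x)=*]=1-\sum_{e\in E}[x=e],\qquad[\rho_i(x,y)=*]=1-[(x,y)\in R_i].
\]
A product of five indicators expands into polynomially many terms, and summing a term over $(x,y)$ amounts to counting the solutions of a linear system. Subtracting the contributions of the previous cases gives the counts with $t_1,t_2\notin\Theta$.

The bound on the values holds because $N\le q^d$, so that $|X|$ is polynomial in $q^d|\Theta|$.
\end{proof}

Call a set $T\subseteq\Sigma^5$ \emph{rigid} if, for every $b\in\mathcal B$, it has an element beginning with $(b,0)$ and one beginning with $(0,b)$, and if every $t\in T$ obeys the following rules for $i=1,2$.
\begin{itemize}
\item[(A)] If $t_1,t_2\in E$, then $t_3=\nu(t_1-t_2)$. If moreover $t_2=\sigma_it_1$, then $t_{3+i}=0$.
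\item[(B)] If $t_3=0$, then $t_1=t_2$.
\item[(C)] Let $t_2,t_3\in E$. If $t_2+t_3\in E$, then $t_1=t_2+t_3$. If $t_2+t_3=x_{00}$, then $t_1=\vartheta_0$.
\item[(D)] If $t_{3+i}=0$ and $t_1\in\Theta$, then $(t_1,t_2)\in H_i$.
\end{itemize}
By Lemma \ref{lem:geom} and the definitions, the image of $c^\tau$ is rigid.

\begin{lemma}\label{lem:sound}
If some colouring of some vector space has a rigid image, then an $N$-tiling exists.
\end{lemma}

\begin{proof}
Let $V$ be the coloured space. Define an $\F_p$-linear map $X_0\oplus X_0\to V$ by sending $(b,0)$ and $(0,b)$, for $b\in\mathcal B$, to vectors whose values begin with $(b,0)$ and $(0,b)$ respectively. Let $c$ be the composite of this map with the colouring. The zeros of each $c_j$ form an additive subgroup, and $c_j$ is constant on its cosets.

Since $c_1$ vanishes on $0\oplus X_0$, we may write $c_1(x,y)=\beta(x)$. Similarly $c_2(x,y)=\beta'(y)$. For $b\in\mathcal B$ we have $\beta(b)=\beta'(b)=b$, so $c_3(b,b)=0$ by (A). Hence $c_3$ vanishes on the whole diagonal, and (B) gives $\beta'=\beta$.

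Suppose that $e,f\in E$ satisfy $\beta(e)=e$ and $\beta(f)=f$. Since $\beta(0)=0$, rule (A) gives
\[
c_3(e+f,f)=c_3(e,0)=e,\qquad\text{while}\qquad c_2(e+f,f)=f.
\]
By (C), $\beta(e+f)=e+f$ if $e+f\in E$, and $\beta(e+f)=\vartheta_0$ if $e+f=x_{00}$. Induction along the ordering of $E$ shows that $\beta(e)=e$ for all $e\in E$, and then that $\beta(x_{00})=\vartheta_0$.

Now (A) gives $c_{3+i}(b,\sigma_ib)=0$ for $b\in\mathcal B$. Hence $c_{3+i}(x,\sigma_ix)=0$ for all $x\in X_0$. By (D), if $\beta(x)$ is a tile then so is $\beta(\sigma_ix)$, and the two form a pair of $H_i$. Therefore $\tau(i,j)=\beta(x_{ij})$ is an $N$-tiling.
\end{proof}

We use the standard simulation of Turing machines by tilings in the following form.

\begin{proposition}[{\cite[Theorem 6.1.2]{BGG}}]\label{prop:tiles}
Let $\mathcal L$ be a language in $\NP$ (respectively $\NEXP$). There are a polynomial $f\ge2$ and a polynomial-time map from strings $\xi$ to tile systems with the following property. For every $N\ge f(|\xi|)$ (respectively $N\ge2^{f(|\xi|)}$), an $N$-tiling exists if and only if $\xi\in\mathcal L$.
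\end{proposition}

In \cite{BGG} the string $\xi$ prescribes an initial segment of the bottom row, rather than a single tile. To obtain our form, add a new copy of the tile for each position of that segment. Each copy has the same adjacencies as its original, except that all but the last admit only the next copy on their right. The first copy is $\vartheta_0$.

\begin{theorem}\label{thm:main}
For every prime power $q$, both \WS\ and \WD\ are $\NEXP$-complete. In unary notation, \WS\ is $\NP$-hard and \WD\ is $\NP$-complete.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:member}, only hardness remains. Let $\mathcal L\in\NEXP$. Given $\xi$, take the tile system of Proposition \ref{prop:tiles}. Let $P$ be a permutation matrix whose cycle lengths are the first $f(|\xi|)$ primes, and let $z$ be the sum of one unit vector from each cycle. Then $d$ is polynomial in $|\xi|$, and $N\ge2^{f(|\xi|)}$ is the product of these primes.

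Compute $\mu$ by Lemma \ref{lem:count}. If $\mu$ is not a $5$-census with rigid support, then there is no $N$-tiling, and we let $A$ be the indicator function of $\{0,1,3\}$. Otherwise we obtain $A$ from Theorem \ref{thm:transfer}.

If $\xi\in\mathcal L$, then $\mu$ is the census of some $c^\tau$, so a code with weight distribution $A$ exists. If $\xi\notin\mathcal L$, then no code even has weight set $\supp A\setminus\{0\}$. This follows from Remark \ref{rem:scale} in the first case, and from Theorem \ref{thm:transfer} and Lemma \ref{lem:sound} in the second. We have thus reduced $\mathcal L$ to both problems.

For $\mathcal L\in\NP$, take the least $d$ with $N=q^d-1\ge f(|\xi|)$. Let $P$ be multiplication by a primitive element of $\F_{q^d}$, found by exhaustive search, and let $z=1$. Proceed as before. Now $q^d|\Theta|$ is polynomial in $|\xi|$. So are all the integers in $\mu$ and in $A$, which can therefore be written in unary.
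\end{proof}

\begin{corollary}
Neither \WS\ nor \WD\ lies in $\NP\cup\coNP$. In particular, neither can be solved in polynomial time.
\end{corollary}

\begin{proof}
The nondeterministic time hierarchy theorem \cite{SFM} gives $\NP\ne\NEXP$. If $\NEXP\subseteq\coNP$, then $\NP\subseteq\coNP$, so that $\NP=\coNP=\NEXP$.
\end{proof}

\begin{remark}
A distribution determines the dimension $k$ of a code, and also its length $n$ once zero coordinates are deleted. The proof therefore shows that \WS\ remains $\NEXP$-hard when $n$ and $k$ are prescribed as well.
\end{remark}

\section{Codes with few weights}

\subsection{A bounded number of weights}

In Theorem \ref{thm:main} the number of weights grows with the input. One might still hope to describe, for each fixed $s$, the parameters of the codes with $s$ weights. Part 3 of Proposition \ref{prop:basic} does so for $s=1$. We show that no efficient description exists for large $s$. The proof introduces coordinates by means of diagonal subspaces, as in the von Staudt constructions of \cite{KY}.

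\begin{theorem}\label{thm:few}
There is an absolute constant $s_0$ such that, for every $q$, the restriction of \WD\ to inputs with at most $s_0$ weights is not in $\NP$.
\end{theorem}

\begin{proof}
By \cite{SFM}, some set $\mathcal L$ of positive integers is not in $\NP$, but is accepted in nondeterministic time $2^{O(\ell)}$ on inputs of $\ell$ bits. By a theorem of Jones and Selman \cite{JS}, every set accepted in this time is the set of sizes of the finite models of a first-order sentence.

Put this sentence in Skolem form, replace each function by its graph, and relativize to a new unary relation $U$. We obtain finitely many relation symbols $R$, of arities $1\le a(R)\le r$, and a quantifier-free formula $\psi(x_1,\ldots,x_r)$ with the following property. Let $X$ be a set of more than $N$ elements, one of which is called $0$. Then $N\in\mathcal L$ if and only if the symbols can be interpreted as relations on $X\setminus\{0\}$ so that $\psi$ holds throughout $X^r$ and
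\begin{equation}\label{eq:sizes}
|U|=N,\qquad|R|=N^{a(R)-1}\ \text{ for each $R$ that replaces a function.}
\end{equation}
Here $\psi$ includes the assertion that each such $R$ is the graph of a partial function on $U$, and (\ref{eq:sizes}) makes that function total. Call such an interpretation a \emph{solution}.

Take $X=\F_q^d$, with $d$ least such that $q^d>N$. A solution gives a colouring of $X^{2r}$ with two kinds of components. With $x_0=0$, the first are the maps $[x_i\ne x_j]$ for $0\le i<j\le2r$. The second are maps $R_\iota$, one for each symbol $R$ and each $\iota\in\{1,\ldots,2r\}^{a(R)}$. Writing $x_\iota$ for the subtuple indexed by $\iota$, the value of $R_\iota$ is $0$ if $x_\iota=0$, is $1$ if $x_\iota\in R$, and is $2$ otherwise. The number $m$ of components is an absolute constant.

Call $t\in\{0,1,2\}^m$ \emph{legal} if these formulas produce it from some tuple, in some set $X\ni0$ with relations on $X\setminus\{0\}$ that satisfy $\psi$ throughout. The legal values form a fixed finite set. Put $R^\circ=R_{(r+1,\ldots,r+a(R))}$. Call an $m$-census \emph{admissible for $N$} if it is supported on legal values and prescribes the following counts:
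\begin{itemize}
\item there are $q^{2rd}$ vectors in all;
\item each component of the first kind vanishes on $q^{(2r-1)d}$ of them;
\item for each relation in (\ref{eq:sizes}), $R^\circ=1$ on $|R|\,q^{(2r-a(R))d}$ of them, with $|R|$ as given there.
\end{itemize}
We claim that $N\in\mathcal L$ if and only if some colouring has an admissible census. The colouring given by a solution has one.

Conversely, let a colouring of $V$ have an admissible census. Let $K_{ij}$ be the zero spaces of the components of the first kind; each has codimension $d$. By legality, a vector in every $K_{0j}$ has value $0$, and so is the zero vector. Thus $V$ is naturally the direct sum of the $2r$ spaces $X_j=V/K_{0j}$, and we write $x_j\in X_j$ for the coordinates.

For $j\ge2$, legality shows that any two of $K_{01},K_{0j},K_{1j}$ meet inside the third. So $K_{1j}$ is defined by an equation $x_j=\phi_jx_1$, where $\phi_j$ is an isomorphism. Use these maps to identify every $X_j$ with $X=X_1$. For $2\le i<j$ we then have
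\[
K_{ij}\supseteq(K_{1i}\cap K_{1j})+(K_{0i}\cap K_{0j})=\{x_i=x_j\},
\]
with equality by dimension.

The component $R_\iota$ vanishes where $x_\iota=0$, so it is a function of $x_\iota$. Interpret $R$ as the set of tuples on which $R^\circ=1$. By legality these tuples have no zero entry, and by admissibility (\ref{eq:sizes}) holds. For $\iota\in\{1,\ldots,r\}^{a(R)}$, evaluate at a vector with $(x_{r+1},\ldots,x_{r+a(R)})=x_\iota$. Legality shows that $R_\iota=1$ if and only if $x_\iota\in R$. Hence the colouring records correctly all atomic formulas in $x_1,\ldots,x_r$. Since its values are legal, $\psi$ holds throughout $X^r$. This proves the claim.

Let $s_0=2^{m+3}3^m$. Given $N$, one can guess an admissible census, which has $O(\log N)$ bits, and apply Theorem \ref{thm:transfer}. The result has at most $s_0$ weights. If the restricted problem were in $\NP$, then so would be $\mathcal L$.
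\end{proof}

\subsection{Infinite families}

A family of codes with few weights is usually presented by a table, whose entries are functions of a power of $q$.

\begin{definition}
A \emph{weight table} consists of integers $r,r_0,a_i,b_i\in\N$ and integer polynomials $f_i$, for $1\le i\le s$. It is \emph{realized at $d\ge1$} if, with $Q=q^d$, some code of dimension $rd+r_0$ has weight set $\{a_iQ+b_i\mid1\le i\le s\}$, and has $f_i(Q)$ words of weight $a_iQ+b_i$ for each $i$.
\end{definition}

Let $\M$ be a loopless matroid on $\{1,\ldots,m\}$, with rank function $\mathrm{rk}$ and rank $r$. A \emph{$d$-representation} of $\M$ is a family of subspaces $K_1,\ldots,K_m$ of a space $V$ of dimension $rd$, such that $\codim\bigcap_{j\in J}K_j=d\cdot\mathrm{rk}(J)$ for all $J$. K\"uhne and Yashfe \cite{KY} proved that, over any field, it is undecidable whether a given matroid has a $d$-representation for some $d\ge1$. (They state this dually, for sums of subspaces.)

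\begin{theorem}\label{thm:und}
For every $q$, it is undecidable whether a given weight table is realized at some $d$, and undecidable whether it is realized at infinitely many $d$. Both statements remain true if the frequencies $f_i$ are omitted.
\end{theorem}

\begin{proof}
For a flat $J$ of $\M$, let $\chi_J\in\{0,1\}^m$ be the indicator vector of the complement of $J$, and let $T$ be the set of these vectors. Define polynomials $f_J$ recursively by
\[
\sum_{J'\supseteq J}f_{J'}(Q)=Q^{r-\mathrm{rk}(J)},
\]
where $J$ and $J'$ are flats (compare \cite{gre}). Each $f_J$ is monic. With $a(I,t)$ as in (\ref{eq:affine}), form the table with dimension $rd+m+1$ and
\[
\text{weights }\ a(I,\chi_J)Q+|I|,\qquad\text{frequencies }\ (q-1)^{|I|}f_J(Q),
\]
omitting the weight $0$. These weights are the numbers $W(I,\chi_J)$ for $\Delta=q^{d-1}$.

Suppose that $\M$ has a $d$-representation. Taking direct sums, it has one for infinitely many $d$, and we may assume that every $f_J(Q)$ is positive. For $v\in V$, the set $J(v)=\{j\mid v\in K_j\}$ is a flat. Exactly $Q^{r-\mathrm{rk}(J)}$ vectors have $J(v)\supseteq J$, so exactly $f_J(Q)$ have $J(v)=J$. By part 3 of Proposition \ref{prop:basic}, the maps $\Delta[v\notin K_j]$ form a split weight, and its image is $\Delta T$. By Lemma \ref{lem:build}, the table is realized at infinitely many $d$.

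Conversely, suppose that for some $d$ there is a code with the dimension and the weight set in the table. Lemma \ref{lem:split} gives a space $V$ of dimension $rd$, and a split weight on $V$ with image $(q-1)\Delta T$ that vanishes only at $0$. Let $K_j$ be the zero spaces of its components, and write $K_J=\bigcap_{j\in J}K_j$. By part 3 of Proposition \ref{prop:basic}, $\codim K_j\le d$. Each set $\{j\mid v\in K_j\}$ is a flat, so $K_J$ depends only on the closure of $J$.

In particular $K_J=0$ for every basis $J$. For $J'\subseteq J$ it follows that
\[
d|J'|\ge\codim K_{J'}\ge rd-d|J\setminus J'|=d|J'|.
\]
Thus $\codim K_{J'}=d\cdot\mathrm{rk}(J')$ for independent sets $J'$, and hence for all sets. So $\M$ has a $d$-representation. An algorithm for any of the four problems would therefore contradict \cite{KY}.
\end{proof}

\begin{remark}
For a given $d$, realizability can be decided by exhaustive search. Hence the least $d$ at which a realizable table is realized is not bounded by any computable function of the table.
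\end{remark}

\section{Conclusions and open questions}

We have shown that the existence of a linear code with prescribed weights is an $\NEXP$-complete problem over every finite field, with or without prescribed frequencies. No list of conditions that can be checked in polynomial time is both necessary and sufficient. For distributions this is already so for a bounded number of weights, and for infinite families existence is undecidable.

Several questions remain. In unary notation \WS\ is $\NP$-hard, and the proof of Proposition \ref{prop:member} places it in $\Sigma_2^p$. Is it complete for that class? We have not tried to make $s_0$ small, and it would be of interest to know the least number of weights for which Theorem \ref{thm:few} holds. Finally, our codes have many repeated coordinates. Do the results remain true for projective codes, or for self-dual codes?

\end{document}
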